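# Optimal Recovery of Random Geometric Graphs via Projected Gradient Descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the latent inner products of a spherical random geometric graph can be estimated from its adjacency matrix. Let the graph have $n$ vertices, edge density $p\le 1/2$ and latent dimension $d\ge3$. If $d\gtrsim\log(1/p)$ and $np\ge Cd\log^2n$, the normalized minimum mean squared error is of exact order
$$\frac{d^2}{n^2p^2\log(1/p)},$$
and this order is attained in polynomial time. The first condition is automatic when $d\ge\log n$ or $p$ is fixed. In this range, our result settles the optimal-rate problem of Mao and Zhang. The best earlier guarantees, for spectral methods, decay no faster than $1/n$. Our algorithm treats the graph as a collection of one-bit measurements whose sensing vectors are themselves unknown, and runs projected gradient descent on a one-sided $\ell_1$-loss. The analysis combines the approximate invertibility argument of quantized compressed sensing with a dimension-free rigidity inequality on the sphere.

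## 1 Introduction

Consider independent uniform points $x_1,\dots,x_n$ on $\mathbb S=\mathbb S^{d-1}$, where $d\ge3$, and the graph with adjacency matrix
$$A_{ij}=\mathbf 1\{\langle x_i,x_j\rangle\ge\tau\},\qquad i\ne j.$$
The threshold $\tau\in[0,1)$ is chosen so that each edge has probability $p\in(0,1/2]$. Let $X\in\mathbb R^{n\times d}$ have rows $x_i^\top$. Given $A$, $d$ and $p$, we wish to estimate the Gram matrix $XX^\top$. The best possible error is
$$\mathrm{MMSE}=\inf_{\widehat M}\ \frac d{n^2}\,\mathbb E\|\widehat M(A)-XX^\top\|_F^2 .\tag{1}$$
With this normalization, the trivial estimate $\widehat M=I$ has error at most $1$.

Mao and Zhang [14] proved that $\mathrm{MMSE}\gtrsim1$ when $d\gtrsim np\log(1/p)$. Below that threshold, their entropy argument gives a lower bound that is exponentially small in $np\log(1/p)/d$. They left open the optimal rate as a function of $d$, $n$ and $p$.

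The known upper bounds in high dimension come from spectral methods, studied by Araya and De Castro [1] and Li and Schramm [12]. The sharpest are due to Fernandez and Zhu [6] and, for dense graphs with Gaussian latent vectors, Mao and Muthukumar [13]; see Table 1. In fixed dimension, Dani, Díaz, Hayes and Moore [5] use graph distances and common neighbors. For dense graphs in a square of unit area, they locate the vertices to within $O(\sqrt{\log n/n})$. None of these squared errors decays faster than $1/n$.

**Table 1. Bounds on the normalized squared error.**

| Result | Latent vectors | Error | Regime |
|---|---|---|---|
| Lower bound [14] | spherical, Gaussian | $\Omega(1)$ | $d\gtrsim np\log(1/p)$ |
| Spectral [6] | spherical | $O\big(\frac{d\log n}{np\log(1/p)}+\frac{\log(1/p)}d\big)$ | $p$ small, $\log\frac1p\lesssim d\lesssim\frac{np\log(1/p)}{\log n}$ |
| Spectral [13] | Gaussian | $O\big(\frac{d\log n}n+\frac1d\big)$ | $p\asymp1$, $d$ large, $d\lesssim\frac n{\log n}$ |
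| **Theorem 3** | spherical | $\Theta\big(\frac{d^2}{n^2p^2\log(1/p)}\big)$ | $\log\frac1p\lesssim d\lesssim\frac{np}{\log^2n}$ |
| **Corollary 3** | Gaussian | $\Theta\big(\frac{d^2}{n^2}+\frac1d\big)$ | $p=\frac12$, $d\lesssim\frac n{\log^2n}$ |

### 1.1 Main contributions

We prove matching lower and upper bounds on (1), the latter by a polynomial-time algorithm.

The $i$th row of $A$ consists of one-bit measurements of $x_i$. With $n$ known Gaussian sensing vectors, such measurements determine a unit vector to accuracy about $d/n$ [10]. Chen and Yuan [4], building on [7, 15], showed that projected gradient descent (PGD) on the one-sided $\ell_1$-loss attains this fast rate for general quantizers. They prove a *restricted approximate invertibility condition* (RAIC), which compares the gradient with an ideal descent step. The key idea is that only measurements close to the threshold contribute to the gradient, so its fluctuation shrinks with the current error.

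We carry this idea over to random geometric graphs. Three new difficulties arise.

- **The sensing vectors are unknown.** Errors at the two ends of an edge can cancel. Lemma 1 shows, uniformly in $d$, that only rotations can cancel on all pairs at the threshold.
- **The model is bilinear.** An error of size $\varepsilon$ produces a quadratic term as large as $\sqrt d\,\varepsilon^2$. A direct bound would require $np$ of order about $d^2$. We control this term by repairing the few directions in which the error concentrates.
- **The analysis needs fourth moments but returns second moments.** We restore fourth moments by taking a median of three independent estimates. This avoids logarithmic losses in the rate.

Metric medians are a standard device, going back to Nemirovski and Yudin (see [8]). Using fresh samples at each iteration is standard in matrix completion [11]. Our lower bound localizes the entropy argument of [14] by revealing a perturbed copy of one latent point.

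### 1.2 Notation

The letters $c,C$ and the symbols $\lesssim,\gtrsim,\asymp$ refer to absolute constants. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm.

The *margin* of a pair $x,y\in\mathbb S$ with inner product $t$ is $z=\sqrt d\,(t-\tau)$. For independent uniform points, let $f$ be the density of $z$, and set
$$\kappa=f(0),\qquad s=\sqrt{1-\tau^2},\qquad \rho=\frac{s^2}{1+\tau\sqrt d}.$$
Lemma 3 in Appendix G shows that
$$p\asymp\kappa\rho,\qquad s^{-1}\lesssim p^{-1/(d-1)},\qquad s^2\lesssim\rho\sqrt{\log(1/p)}\lesssim1.\tag{2}$$
Let $\nu(dz)=f(z)\,dz/\kappa$ on $z\ge0$. We write $\mathbb E_t$ or $\mathbb E_z$ for the expectation over a uniform pair with given inner product or margin.

A *field* is a map $v:\mathbb S\to\mathbb R^d$. Its $L^q$ norm under the uniform measure is $\|v\|_q$, and $(\cdot,\cdot)$ is the $L^2$ inner product. We also use the directional norm
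$$\|v\|_{\rm dir}=\sup_{|\xi|=1}\sqrt d\,\|\langle v,\xi\rangle\|_2\ \ge\ \|v\|_2 .$$
A field is *radial* if $v(x)$ is parallel to $x$, *tangent* if $v(x)\perp x$, and *Killing* if $v(x)=Wx$ with $W$ skew-symmetric. To *normalize* a vector is to replace it by a nearest unit vector. This at most doubles its distance to any unit vector.

Section 2 gives the lower bound, and Section 3 the algorithm and main theorem. Section 4 treats specific models and Section 5 concludes. Most proofs are in the appendix.

## 2 Information-Theoretic Bound

**Theorem 1 (Information-theoretic lower bound).** *If $n\ge Cd$, then*
$$\mathrm{MMSE}\gtrsim\min\Big\{1,\ \rho^2\frac d{np},\ \rho^2\Big(\frac d{np}\Big)^2\Big\}.$$

*Proof.* See Appendix A. ∎

**Remark 1.** The bound holds even if each row of $XX^\top$ is estimated with all the other latent points known. When $d\gtrsim\log(1/p)$, we have $\rho^2\asymp1/\log(1/p)$. The bound then reaches constant order at the threshold of [14].

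## 3 Projected Gradient Descent

A *decoder trained on* $V\subset[n]$ is a field $\Phi$ whose value at $x$ is computed from the subgraph on $V$ and the bits $\mathbf 1\{\langle x,x_j\rangle\ge\tau\}$, $j\in V$. Thus $\Phi(x_i)$ can be computed from $A$ for every $i\notin V$. Put
$$\operatorname{dist}(\Phi)=\min_{O\in O(d)}\|\Phi-Ox\|_2,$$
and call $\mathbb E\operatorname{dist}^2(\Phi)$ the *risk* of $\Phi$.

Given a decoder $\Phi=x+e$, we seek a correction field $u$. Define
$$\hat a(x,y)=\sqrt d\,\big(\Phi(y)-\tau\Phi(x)\big)$$
and the linearized margin
$$\hat z_u(x,y)=\sqrt d\,\big(\langle\Phi(x),\Phi(y)\rangle-\tau\big)+\langle u(x),\hat a(x,y)\rangle+\langle u(y),\hat a(y,x)\rangle .$$
The one-sided $\ell_1$-loss of an edge is $(-\hat z_u)_+$. We average this loss over a uniform dither in $[-\sigma,\sigma]$. Its derivative is then $-\psi(\hat z_u)/2$, where
$$\psi(z)=\min\{2,(1-z/\sigma)_+\}.$$
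A batch $J$ of $m$ fresh vertices gives the rescaled gradient
$$h_J(u)(x)=-\frac1{m\kappa}\sum_{j\in J}\mathbf 1\{\langle x,x_j\rangle\ge\tau\}\,\psi\big(\hat z_u(x,x_j)\big)\,\hat a(x,x_j).$$
Let $\mathcal P_\Lambda$ project each value of a field onto the ball of radius $\Lambda$.

> **Algorithm 1 (PGD).** Input: $\Phi$, parameters $\Lambda,\sigma$, and disjoint fresh batches $J_0,\dots,J_{T-1}$ of size $m$.
>
> 1. Set $u^0=0$ and $u^{k+1}=\mathcal P_\Lambda\big(u^k-\frac13h_{J_k}(u^k)\big)$.
> 2. Return the normalization $\Phi^+$ of $\Phi+\frac1T\sum_{k<T}u^k$.

Each $u^k$ is trained on vertices outside $J_k$, so its values on $J_k$ are available. Rotating $\Phi$ rotates all the iterates.

### 3.1 Convergence via RAIC

Let $a(x,y)=\sqrt d\,(y-\langle x,y\rangle x)$. A tangent displacement $v$ changes the margin, to first order, by
$$\mathsf Rv(x,y)=\langle v(x),a(x,y)\rangle+\langle v(y),a(y,x)\rangle .$$
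This expression vanishes for radial fields and Killing fields. Let $v^\perp$ be the component of $v$ orthogonal to both classes.

**Lemma 1 (Rigidity).** *For $t\in[0,1)$ and every square-integrable field $v$,*
$$\frac{(1-t^2)^2}{38}\|v^\perp\|_2^2\le\mathbb E_t(\mathsf Rv)^2\le6\|v^\perp\|_2^2 .$$

*Proof.* See Appendix B. ∎

Our ideal descent step is given by the self-adjoint operator $L$ with
$$(Lv,v')=\frac1{2\sigma}\int_0^\sigma\mathbb E_z[\mathsf Rv\cdot\mathsf Rv']\,\nu(dz).$$
For $\sigma\le\rho/10$, Lemmas 1 and 3 give
$$cs^4\|v^\perp\|_2^2\le(Lv,v)\le3\|v^\perp\|_2^2 .\tag{3}$$

**Definition 1 (RAIC).** RAIC holds at level $\eta$ for $\Phi=x+e$ if, for every fixed field $u$ with $|u|\le\Lambda$,
$$\mathbb E_J\|h_J(u)-L(e+u)\|_1\le\eta .$$

This differs from the condition in [4] in two ways. The ideal step involves $L$, and fresh batches remove the need for a uniform deviation bound.

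**Definition 2 (Regularity).** A field $\Phi=x+e$ is *$(G,\alpha)$-regular* if $|\Phi|\le1$ and
$$\|e\|_2\le G,\qquad \|e\|_{\rm dir}\le G+\alpha,\qquad \|e\|_4^2+\|\langle e,x\rangle\|_2\le G^2+\alpha\rho G,$$
$$\|(|e|-\lambda)_+\|_2\le G^2/\lambda+\alpha G\qquad\text{for all }\lambda>0 .$$

The next two results assume that $\Phi$ is a fixed $(G,\alpha)$-regular field and that
$$G\le\Lambda\le\sigma\le\alpha\rho,\qquad\alpha\le1/10.\tag{4}$$

**Theorem 2 (RAIC implies convergence).** *Under (4), if RAIC holds at level $\eta$, then*
$$\mathbb E\operatorname{dist}^2(\Phi^+)\lesssim s^{-4}\Big(\frac{G^2}T+\frac{T^2G^3}\Lambda+\alpha^2G^2\Big)+T^2\Lambda\eta .$$

*Proof.* See Appendix C. ∎

### 3.2 Establishing RAIC

**Proposition 1 (RAIC).** *Under (4), RAIC holds at a level*
$$\eta\lesssim\Lambda\sqrt{\frac\Lambda\sigma}+\alpha\sigma\log\frac\rho\sigma+\sqrt{\frac{\sigma d}{m\kappa}} .$$

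*Proof.* See Appendix D. ∎

The last term is the sampling fluctuation. We take $\sigma$ to be a large multiple of the current error $\varepsilon$. The fluctuation then stays below $\varepsilon$ until $\varepsilon$ is a multiple of $d/(m\kappa)\asymp\rho d/(mp)$. This is the mechanism of [4].

The quadratic term is controlled by the following inequality.

**Lemma 2.** *For $t\in[0,1)$ and fields $v,v'\in L^4$,*
$$d\,\mathbb E_t\langle v(x),v'(y)\rangle^2\le2\|v\|_{\rm dir}^2\|v'\|_2^2+3(1+dt^2)\|v\|_4^2\|v'\|_4^2 .$$

*Proof.* Let $V_l$ and $V'_l$ be the degree-$l$ harmonic components of $vv^\top$ and $v'v'^\top$. Add the nonnegative expectation at $-t$, which cancels the odd degrees. With $P_l$ as in Lemma 4,
$$\mathbb E_t\langle v(x),v'(y)\rangle^2\le2\sum_{l\text{ even}}P_l(t)\,(V_l,V'_l).$$
We have $(V_0,V_0')\le\|v\|_{\rm dir}^2\|v'\|_2^2/d$. For $l\ge2$, use $|P_l(t)|\le t^2+1/(d-1)$ and Cauchy–Schwarz. ∎

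### 3.3 Constructing Regular Decoders

We first need a coarse spectral decoder, in the spirit of [1, 6, 12]. Take two batches $J,J'$ of size $m$, and set
$$b(x)=m^{-1/2}\big(\mathbf 1\{\langle x,x_j\rangle\ge\tau\}-p\big)_{j\in J},\qquad \mu_1=\mathbb E\big[\langle x,y\rangle\mathbf 1\{\langle x,y\rangle\ge\tau\}\big].$$
Let the columns of $U$ be the top $d$ orthonormal eigenvectors of $\sum_{i\in J'}b(x_i)b(x_i)^\top$. Define $\Phi_0(x)=U^\top b(x)/(\mu_1\sqrt d)$.

**Proposition 2 (Spectral decoder).** *Suppose that*
$$Cs^{-4}\rho\sqrt{\frac{d\log m}{mp}}\le\gamma\le c\rho .\tag{5}$$
*With probability at least $1-Cm^{-10}$, there is $O_0\in O(d)$ such that*
$$\|\Phi_0-O_0x\|_{\rm dir}\le\gamma,\qquad \big(1+\sup|\Phi_0|^2\big)\frac{d\log m}m\le\gamma^2 .$$

*Proof.* See Appendix E. ∎

The spectral decoder is inaccurate, but its error is small in every direction. We use it to replace the bad directions of a more accurate decoder.

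> **Algorithm 2 (Regularization).** Input: unit-valued decoders $\Phi_1,\Phi_2,\Phi_3$ trained on disjoint sets, a parameter $\alpha$, and $4m$ fresh vertices.
>
> 1. Train $\Phi_0$ on $2m$ vertices. Split the rest into batches $I,I'$ of size $m$.
> 2. For $a=1,2,3$, let $O_a\in O(d)$ maximize $\sum_{i\in I}\langle O_a\Phi_a(x_i),\Phi_0(x_i)\rangle$.
> 3. Let $\Psi(x)$ be a member of the closest pair among the three vectors $O_a\Phi_a(x)$.
> 4. Put $D=\Psi-\Phi_0$. Let $\Pi$ project onto the eigenvectors of $\frac dm\sum_{i\in I'}D(x_i)D(x_i)^\top$ with eigenvalue above $\alpha^2$.
> 5. Put $\Psi'=\Psi-\Pi D$ and return $\Phi=\Psi'/\max\{|\Psi'|,1/2\}$.

**Proposition 3 (Regularization).** *Suppose that $\alpha\le c$, that $\gamma=\alpha^2\rho$ satisfies (5), and that each input has risk at most $\varepsilon^2$. On an event $\Omega$ of probability at least $1-Cm^{-10}$, an orthogonal transform of $\Phi$ is $(G,C\alpha)$-regular, where $\mathbb E[G^4\mathbf 1_\Omega]\lesssim\varepsilon^4$.*

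*Proof.* See Appendix E. ∎

### 3.4 Main Theorem

The estimator is recursive. At each level we train three decoders on a quarter of the vertices each. We use the last quarter to run Algorithm 2 and then Algorithm 1.

**Theorem 3 (Main Theorem).** *Let $d\ge3$, $p\le1/2$ and $K=p^{-1/d}$. If $np\ge CK^Cd\log^2n$, then*
$$cK^{-C}\frac{d^2}{n^2p^2\log(1/p)}\le\mathrm{MMSE}\le CK^{C}\frac{d^2}{n^2p^2\log(1/p)} .$$
*The upper bound is attained by an estimator using polynomially many arithmetic operations and singular value decompositions.*

*Proof.* See Appendix F. ∎

## 4 Instantiation for Specific Models

### 4.1 High Dimension

**Corollary 1.** *Let $d\ge\log n$. If $np\ge Cd\log^2n$, then*
$$\mathrm{MMSE}\asymp\frac{d^2}{n^2p^2\log(1/p)} .$$
*For all $p\in[1/n,1/2]$ and $n\ge Cd$, the MMSE equals $\min\{1,(d/np)^2\}$ up to a power of $\log n$.*

*Proof.* Here $K\le e$, so Theorem 3 gives the first claim. If $np<Cd\log^2n$, Theorem 1 and (2) give $\log^{-5}n\lesssim\mathrm{MMSE}\le1$. ∎

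### 4.2 Fixed Density

**Corollary 2.** *For fixed $p$ and $3\le d\le c_pn/\log^2n$, the MMSE is of order $d^2/n^2$, with constants depending only on $p$.*

*Proof.* Apply Theorem 3 with $K\le p^{-1/3}$. ∎

**Remark 2 (Positions).** Let $\widehat X\widehat X^\top$ be a nearest positive semidefinite matrix of rank at most $d$ to $\widehat M$. This at most doubles the Frobenius error. By [18, Lemma 5.4],
$$\min_O\|\widehat X-XO\|_F\lesssim\|\widehat X\widehat X^\top-XX^\top\|_F/\sigma_{\min}(X).$$
Since $\sigma_{\min}^2(X)\gtrsim n/d$ with high probability, the root mean squared position error is $O(d/n)$ in probability. On $\mathbb S^2$ this is $O(1/n)$. The bound $O(\sqrt{\log n/n})$ of [5] is larger, but it controls the worst vertex.

### 4.3 Gaussian Latent Vectors

**Corollary 3.** *Let the latent vectors be $N(0,I/d)$, with $p=1/2$ and $3\le d\le cn/\log^2n$. Then the error (1) is of order $d^2/n^2+1/d$.*

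*Proof.* Write the vectors as $r_ix_i$ with $x_i\in\mathbb S$. The threshold is zero, so the radii are independent of $(X,A)$. Put $\beta=(\mathbb Er_1)^4$, so that $1-\beta\asymp1/d$ and $\beta\asymp1$. Then
$$d\,\mathbb E\operatorname{Var}(r_1r_2\langle x_1,x_2\rangle\mid A)=1-\beta+\beta d\,\mathbb E\operatorname{Var}(\langle x_1,x_2\rangle\mid A).$$
The diagonal contributes $2/n$ to (1). Now apply Corollary 2. ∎

## 5 Conclusion

When $d\gtrsim\log(1/p)$ and $np\ge Cd\log^2n$, the graph locates a typical vertex as accurately, up to constants, as if all other positions were known.

Some cases remain open. In high dimension with $np<Cd\log^2n$, our bounds match only up to logarithms. For fixed $d$ and polynomially small $p$, the factor $K^C$ leaves a polynomial gap. The circle $d=2$ is excluded because Lemma 1 fails there. Our constants are very large, and we make no claim about practical performance.

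# Appendix

Appendices A–F prove the results in the order stated. Appendix G collects the auxiliary lemmas.

## A The Proof of Theorem 1 (Lower Bound)

Fix $\varepsilon\le1/2$. Let $x'$ be uniform among the points at angle $\arcsin\varepsilon$ from $x_1$. The pair $(x_1,x')$ is exchangeable, and
$$x_1=\sqrt{1-\varepsilon^2}\,x'+\varepsilon\omega,$$
where $\omega$ is a uniform unit vector orthogonal to $x'$. We reveal $x',x_2,\dots,x_n$ to the estimator.

**Entropy of one edge.** Let $z,z'$ be the margins of $(x_1,x_2)$ and $(x',x_2)$. Put $\beta=\min\{\varepsilon,\rho/2\}$, and predict $A_{12}=1$ with probability $(1+e^{-z'/\beta})^{-1}$. Entropy is at most cross-entropy, and $|z'|\le|z-z'|$ when the signs differ. By exchangeability,
$$H(A_{12}\mid x',x_2)\le\mathbb Ee^{-|z'|/\beta}+\frac2\beta\,\mathbb E\big[(z-z')\mathbf 1\{z\ge0>z'\}\big].$$
The first term is at most $4\kappa\beta$ by Lemma 3.

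For the second term, decompose $x'$ along $x_1$ and its orthogonal complement. When $z\ge0$, we have $\sqrt d\,\langle x_1,x_2\rangle\le1/\rho+z$. Therefore
$$|z-z'|\le Z+z/4,\qquad Z=\varepsilon^2/\rho+\varepsilon\sqrt d\,|\xi|,$$
where $\xi$ is a coordinate of a uniform point of $\mathbb S^{d-2}$, independent of $z$. On $\{z\ge0>z'\}$, this gives $z\le z-z'\le2Z$. The second expectation is thus at most
$$\mathbb E\big[2Z\min\{2\kappa Z,p\}\big]\lesssim\kappa\min\{\mathbb EZ^2,\rho\,\mathbb EZ\}.$$
Use the first bound if $\varepsilon\le\rho/2$ and the second otherwise. In both cases,
$$H(A_{12}\mid x',x_2)\lesssim p\big(\varepsilon/\rho+\varepsilon^2/\rho^2\big).$$
Choose $\varepsilon=c\min\{1,\rho\sqrt{d/(np)},\rho d/(np)\}$. Summing over the edges at vertex 1 gives
$$I(\omega;A\mid x',x_2,\dots,x_n)\le(d-1)/8 .$$

**Posterior variance.** Given $x'$, we have $\mathbb Ee^{\langle v,\omega\rangle}\le e^{|v|^2/(2(d-1))}$. By the Donsker–Varadhan inequality, a law at relative entropy $\mathsf D$ from that of $\omega$ has mean of squared length at most $2\mathsf D/(d-1)$. Hence the posterior covariance $\Gamma$ of $x_1$ satisfies
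$$\operatorname{tr}\Gamma\le\varepsilon^2,\qquad\mathbb E\operatorname{tr}\Gamma\ge3\varepsilon^2/4 .$$
For $n\ge Cd$, we have $\sum_{j\ge2}x_jx_j^\top\succeq\frac n{4d}I$ with probability at least $1/2$ [19, Theorem 4.6.1]. Every estimator therefore satisfies
$$\mathbb E\sum_{j\ge2}\big(\widehat M_{1j}-\langle x_1,x_j\rangle\big)^2\ge\mathbb E\sum_{j\ge2}x_j^\top\Gamma x_j\ge\frac n{4d}\cdot\frac{\varepsilon^2}4 .$$
The same bound holds for every row, and summing proves the theorem. ∎

## B The Proof of Lemma 1 (Rigidity)

We may assume $v=v^\perp$, so that $v$ is tangent. Define a bounded self-adjoint operator $\mathcal T$ on tangent fields by
$$(u,\mathcal Tv)=-\frac{d-1}{1-t^2}\,\mathbb E_t\big[\langle u(x),y\rangle\langle v(y),x\rangle\big].$$
Since $\mathbb E_t\langle v(x),y\rangle^2=\frac{1-t^2}{d-1}\|v\|_2^2$, we have $\|\mathcal T\|\le1$ and
$$\mathbb E_t(\mathsf Rv)^2=\frac{2d(1-t^2)}{d-1}\,\big(v,(I-\mathcal T)v\big).$$
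This proves the upper bound. For the lower bound, we diagonalize $\mathcal T$ using Lemma 4(d). It suffices to show that every eigenvalue $\lambda$ outside the Killing fields has $1-\lambda\ge(1-t)/38$. Write $t=\cos\theta$.

**Divergence-free fields.** Let $v\in\mathcal C_l$ and let $\chi$ be smooth. By Lemma 4(a) and integration by parts,
$$\mathbb E_y[\chi(\langle x,y\rangle)v(y)]=v(x)\int_{-1}^1\chi'(r)\mu_l(r)\,dr .$$
Differentiate along a continuous tangent field $u$, and take the inner product with $x$. Tangency gives $\langle D_uv,x\rangle=-\langle v,u\rangle$. Averaging over $x$, we obtain
$$\int\chi'(r)\,\mathbb E_r[\langle u(x),y\rangle\langle v(y),x\rangle]\,w(r)\,dr=-(u,v)\int\chi'(r)\mu_l(r)\,dr .$$
As $\chi$ is arbitrary, Lemma 4(b) gives $\mathcal Tv=P^+_{l-1}(t)\,v$.

**Gradient fields.** Let $Y\in\mathcal H_l$, and let $\tilde Y$ be any spherical harmonic. Let $\gamma$ be a uniformly random unit-speed great circle. With $p_l(\theta)=P_l(\cos\theta)$,
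$$\mathbb E\big[\tilde Y(\gamma(\theta_1))\,Y(\gamma(\theta_2))\big]=p_l(\theta_2-\theta_1)\,(\tilde Y,Y).$$
Take $x=\gamma(0)$ and $y=\gamma(\theta)$. Differentiating in both angles yields
$$(\nabla\tilde Y,\mathcal T\nabla Y)=(d-1)\,\mathbb E\big[(\tilde Y\circ\gamma)'(0)\,(Y\circ\gamma)'(\theta)\big]=\frac{p_l''(\theta)}{p_l''(0)}\,(\nabla\tilde Y,\nabla Y).$$
By self-adjointness, $\mathcal T\nabla Y$ is orthogonal to every $\mathcal C_k$. Thus $\nabla\mathcal H_l$ is an eigenspace with eigenvalue $p_l''(\theta)/p_l''(0)$.

**The gap.** By Lemma 4(c), each eigenvalue outside $\mathcal C_1$ has the form $\lambda=\sum_k\pi(k)\cos k\theta$. Here $\pi$ is a symmetric probability distribution on the frequencies $k=q-2j$, $0\le j\le q$, and $q\ge1$. There are two cases:

- For $\mathcal C_l$, we have $\pi(k)\propto b_j$, with $q=l-1$ and $\beta=d/2$.
- For $\nabla\mathcal H_l$, we have $\pi(k)\propto k^2b_j$, with $q=l$ and $\beta=(d-2)/2$.

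Put $r_j=(\beta+j)/(j+1)$, so that $b_{j+1}/b_j=r_j/r_{q-j-1}$. This ratio is at least $1/2$ whenever $2j\le q$. Indeed, for $2j<q$, the sequence $r_j$ is nonincreasing if $\beta\ge1$ and lies in $[1/2,1]$ if $\beta=1/2$. For $2j=q$, the ratio is at least $j/(j+1)$.

In both cases it follows that $\pi(0)\le1/2$, and that $\pi(k)\le18\,\pi(k-2)$ for $k\ge1$, $k\ne2$. The function $g(k)=1-\cos k\theta$ satisfies $g(0)=0$ and
$$g(k)+g(k-2)=2-2t\cos((k-1)\theta)\ge2(1-t).$$
The positive frequencies have mass at least $1/4$, so
$$\frac{1-t}2\le\sum_{k\ge1}\pi(k)\big(g(k)+g(k-2)\big)\le19(1-\lambda).\qquad∎$$

## C The Proof of Theorem 2 (RAIC Implies Convergence)

**Reduction to the ideal iteration.** By (3), the map $F(u)=\mathcal P_\Lambda(u-\frac13L(e+u))$ is nonexpansive in $L^2$. Let $\bar u^0=0$ and $\bar u^{k+1}=F(\bar u^k)$. Pointwise,
$$|u^{k+1}-F(u^k)|\le\min\big\{2\Lambda,\tfrac13|h_{J_k}(u^k)-L(e+u^k)|\big\}.$$
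Since $u^k$ is independent of $J_k$, RAIC gives $\mathbb E\|u^{k+1}-F(u^k)\|_2^2\le\Lambda\eta$. By Minkowski's inequality,
$$\mathbb E\|u^k-\bar u^k\|_2^2\le T^2\Lambda\eta\qquad(k\le T).\tag{6}$$

**An energy inequality.** Put
$$v^k=e+\bar u^k,\qquad r^k=(I-L/3)v^k-v^{k+1},\qquad g=(|e|-\Lambda/2)_+ .$$
Wherever $r^k\neq0$, it is a positive multiple of $\bar u^{k+1}$, and $|\bar u^{k+1}|=\Lambda$. Hence, pointwise,
$$2\langle v^{k+1},r^k\rangle+|r^k|^2\ge(\Lambda-2g)|r^k|+|r^k|^2\ge\Lambda|r^k|+\tfrac12|r^k|^2-2g^2 .$$
Also $\|(I-L/3)v\|_2^2\le\|v\|_2^2-\frac13(Lv,v)$. Telescoping gives
$$\sum_{k<T}\Big[\tfrac13(Lv^k,v^k)+\Lambda\|r^k\|_1+\tfrac12\|r^k\|_2^2\Big]\le\mathcal E:=\|e\|_2^2+2T\|g\|_2^2 .\tag{7}$$
We have $\mathcal E\le3TG^2$ because $g\le|e|$. Regularity also gives $\|g\|_2^2\lesssim G^3/\Lambda+\alpha^2G^2$.

**The averaged error.** We bound the three components of $\bar v=\frac1T\sum_{k<T}v^k$. First, (3), (7) and convexity give
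$$\|\bar v^\perp\|_2^2\lesssim s^{-4}\mathcal E/T\lesssim s^{-4}\big(G^2/T+G^3/\Lambda+\alpha^2G^2\big).$$

Second, every $\bar u^k$ is tangent. The radial part of $\bar v$ is therefore that of $e$, which has norm at most $2\alpha G$.

Third, let $Wx$ be the Killing part of $e$. Then $W$ is the skew part of $d\,\mathbb E[e(x)x^\top]$, so $\|W\|\le\|e\|_{\rm dir}\le2\alpha$. The orthogonal matrix $\exp W$ satisfies
$$\|(\exp W-I-W)x\|_2\le\tfrac12\|W\|\,\|Wx\|_2\le\alpha G .$$
The Killing part of $v^k$ differs from $Wx$ by the Killing part of $\sum_{i<k}r^i$. Killing fields satisfy $\|\cdot\|_4\le3^{1/4}\|\cdot\|_2$. By duality, Hölder's inequality and (7), the squared norm of this difference is at most a constant times
$$\Big(\sum_i\|r^i\|_{4/3}\Big)^2\le\Big(\sum_i\|r^i\|_1\Big)\Big(\sum_i\|r^i\|_2\Big)\le\frac{\mathcal E}\Lambda\sqrt{2T\mathcal E}\lesssim\frac{T^2G^3}\Lambda .$$

Together these estimates bound $\|x+\bar v-(\exp W)x\|_2^2$. Adding (6) and normalizing completes the proof. ∎

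## D The Proof of Proposition 1 (RAIC)

Fix $u$ with $|u|\le\Lambda$, and put $v=e+u$ and $\hat z=\hat z_u$. Write $\|\cdot\|_{q,z}$ for the $L^q$ norm under $\mathbb E_z$, where $z\ge0$. Regularity and (4) give
$$\|e\|_{\rm dir}\le2\alpha,\qquad\|e\|_4^2+\|\langle e,x\rangle\|_2\le2\alpha\rho\Lambda\le2\alpha^2\rho^2 .$$
We also have $\sqrt{1+dt^2}\le(1+z)/\rho$.

**Linearization.** For any field $\varphi$ with $|\varphi|\le1$,
$$\langle\varphi(x),\hat a(x,y)\rangle=\zeta_1+z\langle\varphi(x),x\rangle+\zeta_2,\tag{8}$$
where
$$\zeta_1=\langle\varphi(x),a(x,y)\rangle,\qquad\zeta_2=\sqrt d\,\langle\varphi(x),e(y)-\tau e(x)\rangle .$$
Given $x$ and $z$, the vector $a(x,y)$ is uniform on a centered sphere in $x^\perp$ of radius at most $\sqrt d$. Hence $\mathbb E_z\zeta_1=0$ and $\|\zeta_1\|_{4,z}\lesssim1$. Lemma 2 and the bound $\tau\sqrt d\,\|e\|_2\le\Lambda/\rho\le\alpha$ give
$$\|\zeta_2\|_{2,z}\lesssim\alpha(1+z).$$

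Write $\delta=\hat z-z=\mathsf Rv+\delta'$. Then
$$\begin{aligned}\delta'={}&\sqrt d\,t\,\big(\langle e(x),x\rangle+\langle e(y),y\rangle\big)+\sqrt d\,\langle e(x),e(y)\rangle\\&+\langle u(x),(\hat a-a)(x,y)\rangle+\langle u(y),(\hat a-a)(y,x)\rangle .\end{aligned}$$
The first two terms have norm $\lesssim\alpha\Lambda(1+z)$, by the radial bound and Lemma 2. The last two are bounded by (8) with $\varphi=u/\Lambda$. With Lemma 1, we obtain
$$\|\delta'\|_{2,z}\lesssim\Lambda(\alpha+z),\qquad\|\delta\|_{2,z}\lesssim\Lambda(1+z).\tag{9}$$

**Few edges contribute.** Let $\mathsf P(z)=\mathbb P_z(\psi(\hat z)\ne0)$. For $z\ge2\sigma$, this event forces $|\delta|\ge z/2$. By (9), $\mathsf P(z)\lesssim\Lambda^2(1+z)^2/z^2$ for such $z$.

By Lemma 3, $\nu$ has density at most $1$, total mass $\lesssim\rho$ and first moment $\lesssim1$. In particular, $\int_{2\sigma}^\infty z^{-1}d\nu\lesssim\log(\rho/\sigma)$. Using $\mathsf P\le1$ on $[0,2\sigma]$, we get
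$$\int\mathsf P\,d\nu\lesssim\sigma,\qquad\int_{2\sigma}^\infty\mathsf P^{3/4}d\nu\lesssim\frac{\Lambda^{3/2}}{\sigma^{1/2}},\tag{10}$$
$$\int z\,\mathsf P\,d\nu\lesssim\sigma^2\log\frac\rho\sigma,\qquad\int(1+z)\,\mathsf P^{1/2}d\nu\lesssim\sigma\log\frac\rho\sigma .\tag{11}$$

**Fluctuation.** Let $\bar h=\mathbb E_Jh_J(u)$. The summands of $h_J(u)$ are independent, with $\psi\le2$ and $|\hat a|^2\le4d$. By (10),
$$\mathbb E_J\|h_J(u)-\bar h\|_2^2\le\frac{16d}{m\kappa}\int\mathsf P\,d\nu\lesssim\frac{\sigma d}{m\kappa}.$$

**Bias.** For $|\varphi|\le1$,
$$(\bar h,\varphi)=-\int\mathbb E_z\big[\psi(\hat z)\langle\varphi(x),\hat a(x,y)\rangle\big]\,d\nu .$$
By (11) and Cauchy–Schwarz, the last two terms of (8) contribute $O(\alpha\sigma\log(\rho/\sigma))$. For the term $\zeta_1$, write
$$\psi(z+\delta)=\psi(z)-\frac\delta\sigma\mathbf 1\{z<\sigma\}+r .$$
The term $\psi(z)$ contributes zero because $\mathbb E_z\zeta_1=0$. By symmetry in $x,y$ and (9), the linear term contributes
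$$\frac1\sigma\int_0^\sigma\mathbb E_z[(\mathsf Rv+\delta')\zeta_1]\,d\nu=(Lv,\varphi)+O(\alpha\Lambda).$$

The remainder satisfies $|r|\le\sigma^{-1}|\delta|\,\mathbf 1\{|\delta|\ge|z-\sigma|\}$. For $z\le2\sigma$, the Hölder and Chebyshev inequalities give
$$\|r\|_{4/3,z}\lesssim\Lambda^{3/2}\sigma^{-1}|z-\sigma|^{-1/2}.$$
For $z>2\sigma$, we have $r=\psi(\hat z)$, so $\|r\|_{4/3,z}\le2\mathsf P(z)^{3/4}$. Integrating and using (10),
$$\int\mathbb E_z|r\zeta_1|\,d\nu\lesssim\Lambda^{3/2}\sigma^{-1/2}.$$
Taking the supremum over $\varphi$ bounds $\|\bar h-Lv\|_1$. Adding the fluctuation proves the proposition. ∎

## E The Proofs in Section 3.3 (Regular Decoders)

### E.1 The Proof of Proposition 2

Put $\delta^2=p\log m/(m\mu_1^2)$. By Lemma 3, $\delta^2\asymp s^{-4}\rho^2d\log m/(mp)$. Thus (5) makes $\delta/s^2$ at most a small multiple of $\gamma$, and it implies $mp\ge d\log m$.

Let $\mathcal A$ be the integral operator on $L^2(\mathbb S)$ with kernel $k_y(x)=\mathbf 1\{\langle x,y\rangle\ge\tau\}-p$. It vanishes on constants. By Lemma 4, its eigenvalue on $\mathcal H_l$ is $\mu_1P^+_{l-1}(\tau)$ for $l\ge1$. The top eigenspace of $\mathcal A^2$ is therefore the range of the isometry $\mathcal X\xi=\sqrt d\,\langle x,\xi\rangle$. Its eigenvalue is $\mu_1^2$, and all other eigenvalues are at most $(1-s^2/2)\mu_1^2$. Also $d\mu_1^2\le\operatorname{tr}\mathcal A^2\le p$.

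Define $F:\mathbb R^m\to L^2(\mathbb S)$ by $F\xi=\langle b(\cdot),\xi\rangle$. Then $FF^*=\frac1m\sum_{j\in J}k_{x_j}\otimes k_{x_j}$ has mean $\mathcal A^2$, and $\|k_y\|_2^2\le p$. By Lemma 5, with probability at least $1-2m^{-10}$,
$$\|FF^*-\mathcal A^2\|\lesssim\delta\mu_1^2,\qquad\sup_x|b(x)|^2\lesssim p .$$
Condition on this event and apply Lemma 5(a) to the batch $J'$. This gives
$$\Big\|\frac1m\sum_{i\in J'}b(x_i)b(x_i)^\top-F^*F\Big\|\lesssim\delta\mu_1^2 .$$

We now apply the Weyl and Davis–Kahan inequalities to both estimates. The top $d$ singular values of $F$ are $\mu_1(1+O(\delta))$. In operator norm, its top left singular space is within $O(\delta/s^2)$ of the range of $\mathcal X$. Its top right singular space is within $O(\delta/s^2)$ of the range of $U$. Hence, for some orthogonal $O$,
$$\|\Phi_0-O^\top x\|_{\rm dir}=\|FU/\mu_1-\mathcal XO\|\lesssim\delta/s^2 .$$
Finally, $1+|\Phi_0|^2\lesssim p/(d\mu_1^2)$, which gives the second claim. ∎

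### E.2 The Proof of Proposition 3

**Choice of coordinates.** Work on the event of Proposition 2. Rotating $\Phi_0$ rotates the output, and a rotation of $\Phi_a$ is absorbed by $O_a$. We may thus assume $O_0=I$ and $\Phi_a=x+e_a$, with $\|e_a\|_2=\operatorname{dist}(\Phi_a)$.

We may also assume that $\mathbb E|e_a(x)|^2\le\varepsilon^2$ for every fixed $x$. To see this, let $O(Y)$ be a measurable optimal alignment for the training points $Y$. Use instead $O(RY)R$, where $R$ is an independent Haar matrix. This alignment is also optimal, since rotating all points preserves the graph. The resulting error at $x$ is the original error at $Rx$ for the sample $RY$, and $Rx$ is uniform and independent of $RY$.

**Alignment.** Let $\widehat{\mathbb E}$ be the average over $I$. Apply Lemma 5(a) to $\sqrt d\,x$ and $\sqrt d\,(\Phi_0-x)$. With probability at least $1-2m^{-10}$, the matrix $H=d\,\widehat{\mathbb E}[\Phi_0x^\top]$ satisfies $\|H-I\|\lesssim\gamma$, and $d\,\widehat{\mathbb E}[\Phi_0\Phi_0^\top]\preceq4I$.

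The orthogonal polar factor $Q$ of $H$ then has $\|Q-I\|\lesssim\gamma$, and the singular values of $H$ are at least $1/2$. Put $Z_a=d\,\widehat{\mathbb E}[\Phi_0e_a^\top]$. Since $O_a$ maximizes $\langle O,H+Z_a\rangle$,
$$\tfrac14\|O_a-Q\|_F^2\le\langle Q-O_a,H\rangle\le\langle O_a-Q,Z_a\rangle .$$
Hence $\|O_a-Q\|_F^2\le16\|Z_a\|_F^2\le64d\,\widehat{\mathbb E}|e_a|^2$.

**The median.** Condition on the points of $I$ and the training points of $\Phi_0$. The three fields
$$\tilde e_a=O_a\Phi_a-Qx=O_ae_a+(O_a-Q)x$$
are now independent. For each $x$, they satisfy $\mathbb E|\tilde e_a(x)|^2\le2\varepsilon^2+2x^\top S_ax$. Here $S_a=\mathbb E(O_a-Q)^\top(O_a-Q)$ has trace $\lesssim d\varepsilon^2$.

Let $\tilde e=\Psi-Qx$, and let $r(x)$ be the median of the three numbers $|\tilde e_a(x)|$. The closest pair is at distance at most $2r$, and one of its members has error at most $r$. Thus $|\tilde e|\le3r$, and
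$$|\tilde e|^4\le81\sum_{a<b}|\tilde e_a|^2|\tilde e_b|^2 .$$
Independence and the bound $\mathbb E_x(x^\top S_ax)^2\le3(\operatorname{tr}S_a/d)^2$ give $\mathbb E\|\tilde e\|_4^4\lesssim\varepsilon^4$.

Put $G_0=\|\tilde e\|_4$. Rotate the output so that $Q=I$. Then $e_0=\Phi_0-x$ satisfies $\|e_0\|_{\rm dir}\lesssim\gamma$, and $D=\tilde e-e_0$.

**Removing the bad directions.** Apply the second part of Lemma 5(a) to $\sqrt d\,D$ on $I'$. Let $\Omega$ be the intersection of this event with the previous ones. On $\Omega$, we have $\|(I-\Pi)D\|_{\rm dir}\lesssim\alpha$. Moreover, every unit vector $\xi$ in the range of $\Pi$ satisfies
$$\alpha^2\le2d\|\langle D,\xi\rangle\|_2^2+C\gamma^2\le4d\|\langle\tilde e,\xi\rangle\|_2^2+C\gamma^2 .$$
Since $\gamma\le\alpha^2$, summing over an orthonormal basis gives $\operatorname{rank}\Pi\le8dG_0^2/\alpha^2$. Consequently,
$$\|\Pi e_0\|_2\lesssim\gamma G_0/\alpha=\alpha\rho G_0 .$$

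The error $e'=\Psi'-x$ has two expressions:
$$e'=e_0+(I-\Pi)D=(I-\Pi)\tilde e+\Pi e_0 .$$
The first gives $\|e'\|_{\rm dir}\lesssim\alpha$. By the second, $g=\min\{|e'|,1\}$ satisfies
$$g\le|\tilde e|+\min\{|\Pi e_0|,1\},\qquad\|g\|_2\lesssim G_0,\qquad\|g\|_4^2\lesssim G_0^2+\alpha\rho G_0 .$$

**Rescaling.** Let $M=\max\{|\Psi'|,1/2\}$, so that $e=\Phi-x=e'/M+(1/M-1)x$. If $|e'|\le1/2$, then $|\Phi|=1$ and $\langle e,x\rangle=-|e|^2/2$. Otherwise $g\ge1/2$. In both cases,
$$|e|\le4g,\qquad|\langle e,x\rangle|\le8g^2,\qquad|1/M-1|\le2g .$$
By Cauchy–Schwarz, $\|e\|_{\rm dir}\lesssim\alpha+\|g\|_4\lesssim\alpha+G_0$. Finally,
$$(|e|-\lambda)_+\le16|\tilde e|^2/\lambda+4|\Pi e_0| .$$
Thus $\Phi$ is $(CG_0,C\alpha)$-regular. ∎

## F The Proof of Theorem 3 (Main Theorem)

The lower bound follows from Theorem 1 and (2). For the upper bound, let $B=\lceil C_1s^{-4}\rceil$, where $C_1$ is a large absolute constant. For $\ell\ge0$, set
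$$m_\ell=4^\ell\Big\lceil\frac dpB^{600}\log^{3/2}n\Big\rceil,\qquad n_\ell=(B+4)m_\ell,\qquad N_\ell=\frac{m_\ell p}d,$$
$$\alpha_\ell=N_\ell^{-1/20},\qquad\varepsilon_\ell=\rho\max\big\{256^{-\ell}N_0^{-1/10},\ B^{34}/N_\ell\big\}.$$
Consider a level with $n_\ell\le n$, and drop the subscript. From $N\ge B^{600}$, $p\asymp\kappa\rho$ and $\kappa\lesssim1$, we get
$$\alpha\le B^{-30},\qquad\alpha\log N\lesssim B^{-27},\qquad\frac{B^{32}}m\le\frac{B^{33}d}{m\kappa}\le\varepsilon\le\alpha^2\rho .\tag{12}$$
Since $\log m\le N^{2/3}$, the left side of (5) is at most $B\rho N^{-1/6}\le\alpha^2\rho/4$. So (5) holds for every $\gamma\in[\alpha^2\rho/4,\alpha^2\rho]$.

**Claim.** *A unit-valued decoder of risk at most $\varepsilon_\ell^2$ can be trained on $n_\ell$ vertices.*

For $\ell=0$, normalize the decoder of Proposition 2 with $\gamma=\alpha_0^2\rho/4=\varepsilon_0/4$. Its risk is at most $4\gamma^2+Cm_0^{-10}\le\varepsilon_0^2$.

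For the inductive step, train three level-$\ell$ decoders on disjoint sets. Run Algorithm 2, and then Algorithm 1 with
$$T=B,\qquad\Lambda=B^3\varepsilon,\qquad\sigma=B^{21}\varepsilon .$$
This uses $3n_\ell+(B+4)m_\ell=n_{\ell+1}$ vertices. Let $\Omega$ and $G$ be as in Proposition 3. We split the risk into three parts.

1. On $\Omega\cap\{G\le\Lambda\}$, condition (4) holds with $C\alpha$ in place of $\alpha$. Also $\rho/\sigma\le N$. Proposition 1 and (12) give
$$\eta\lesssim B^{-6}\varepsilon+B^{21}\varepsilon\,\alpha\log N+\sqrt{B^{21}\varepsilon\cdot B^{-33}\varepsilon}\lesssim B^{-6}\varepsilon .$$
By Theorem 2 and $\mathbb E[G^4\mathbf 1_\Omega]\lesssim\varepsilon^4$, this event contributes $O(s^{-4}\varepsilon^2/B)$.

2. On $\Omega\cap\{G>\Lambda\}$, we have $\operatorname{dist}(\Phi^+)\le2(G+\Lambda)\le4G$. The contribution is at most $16\,\mathbb E[G^4\mathbf 1_\Omega]/\Lambda^2\lesssim\varepsilon^2/B$.

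3. The complement of $\Omega$ contributes $O(m^{-10})\lesssim\varepsilon^2/B$.

For $C_1$ large, the total is at most $(\varepsilon_\ell/256)^2\le\varepsilon_{\ell+1}^2$. This proves the claim.

**Estimating the Gram matrix.** Split the vertices into three parts of size at least $\lfloor n/3\rfloor$. Let $\ell$ be the largest level with $4n_\ell\le\lfloor n/3\rfloor$. By (2), the hypothesis of the theorem implies $np\ge CB^{801}d\log^2n$. So this level exists, and
$$N_\ell\ge\frac{c\,np}{Bd}\ge N_0^{4/3}.$$
Therefore $256^{-\ell}=(N_0/N_\ell)^4\le1/N_\ell$, which gives $\varepsilon_\ell\lesssim B^{35}\rho d/(np)$.

Within each part, train three level-$\ell$ decoders and apply Algorithm 2. For $i\ne j$, take the output $\Phi$ of the first part containing neither vertex. Set $\widehat M_{ij}=\langle\Phi(x_i),\Phi(x_j)\rangle$ and $\widehat M_{ii}=1$.

The points $x_i,x_j$ are independent of $\Phi$. On $\Omega$, write $\Phi=x+e$ after an orthogonal transform. Then
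$$d\,\mathbb E_{x,y}\big(\langle\Phi(x),\Phi(y)\rangle-\langle x,y\rangle\big)^2\le3\|e\|_2^2\big(2+\|e\|_{\rm dir}^2\big)\lesssim G^2+G^4 .$$
The complement of $\Omega$ contributes $O(dm_\ell^{-10})\lesssim\varepsilon_\ell^2$. Hence
$$\frac d{n^2}\,\mathbb E\|\widehat M-XX^\top\|_F^2\lesssim\varepsilon_\ell^2\lesssim B^{70}\rho^2\Big(\frac d{np}\Big)^2 .$$
By (2), this is the stated upper bound.

All batches are disjoint, so there are at most $n$ of them. Processing one batch, and evaluating the resulting decoder at all vertices outside its training set, takes polynomially many operations. ∎

## G Technical Lemmas

The inner product of two independent uniform points has density $w(t)=c_d(1-t^2)^{(d-3)/2}$, where $c_d\asymp\sqrt d$. In particular, $\kappa=w(\tau)/\sqrt d\asymp s^{d-3}$.

**Lemma 3 (Spherical caps).** *The relations (2) hold, $\mu_1\asymp\kappa s^2/\sqrt d$, and $\int z\,d\nu\lesssim1$. Moreover:*

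- *$f(z)\le\kappa$ for $z\ge0$, and $f(z)\le\kappa e^{|z|/\rho}$ for all $z$;*
- *$f(z)\ge\kappa/2$ and $1-t^2\ge s^2/2$ for $0\le z\le\rho/10$.*

*Proof.* The density $w$ is log-concave and nonincreasing on $[0,1]$, and
$$|(\log f)'(z)|\le\sqrt d\,|t|/(1-t^2).$$
At $z=0$ this is at most $1/\rho$, which proves the upper bounds on $f$. For $0\le z\le\rho/10$, we have $1-t^2\ge4s^2/5$ and $|(\log f)'|\le5/(4\rho)$. This proves the lower bounds, and shows that $p\gtrsim\kappa\rho$.

Direct integration gives $\mu_1=w(\tau)s^2/(d-1)$, and so $\int z\,d\nu\le\sqrt d\,\mu_1/\kappa\lesssim1$. Next,
$$\mu_1/p=\mathbb E[t\mid t\ge\tau]\ge\max\{\tau,\mathbb E|t|\}\gtrsim(1+\tau\sqrt d)/\sqrt d,$$
so $p\lesssim\kappa\rho$. Thus $p\asymp s^{d-1}/(1+\tau\sqrt d)$, which gives the bound on $s^{-1}$.

Finally, use $\tau^2\le\log(1/s^2)\le\tau^2/s^2$ and $p\le1/2$. They give
$$1+d\tau^2\lesssim\log(1/p)\lesssim s^{-2}(1+d\tau^2),$$
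and the last relation in (2) follows. ∎

Let $\mathcal H_l$ be the space of spherical harmonics of degree $l$. Let $P_l$ and $P_l^+$ be the Gegenbauer polynomials with parameters $(d-2)/2$ and $d/2$, normalized to equal $1$ at $1$. Both have the parity of $l$.

**Lemma 4 (Spherical harmonics; see [2, 17] for (a)–(c) and [9] for (d)).**

(a) *For $Y\in\mathcal H_l$, we have $\mathbb E_t[Y(y)\mid x]=P_l(t)Y(x)$. Also $P_l(t)=\mathbb E(t+i\sqrt{1-t^2}\,\xi)^l$, where $\xi$ is a coordinate of a uniform point of $\mathbb S^{d-2}$. Applying this formula in dimensions $d$ and $d+2$ gives, for $l\ge2$,*
$$|P_l(t)|\le t^2+\frac{1-t^2}{d-1},\qquad P^+_{l-1}(t)^2\le t^2+\frac{1-t^2}{d+1}.$$

(b) *For $l\ge1$,*
$$\mu_l(t):=\int_t^1P_l(r)w(r)\,dr=\frac{(1-t^2)\,w(t)}{d-1}\,P^+_{l-1}(t).$$

(c) *The Gegenbauer polynomial of degree $q$ and parameter $\beta>0$, evaluated at $\cos\theta$, is proportional to*
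$$\sum_{j=0}^qb_j\cos((q-2j)\theta),\qquad b_j=\frac{(\beta)_j\,(\beta)_{q-j}}{j!\,(q-j)!},$$
*where $(\beta)_j$ is the rising factorial.*

(d) *The square-integrable tangent fields are the orthogonal sum of the spaces $\nabla\mathcal H_l$ and $\mathcal C_l$, $l\ge1$. Here $\mathcal C_l$ consists of the divergence-free tangent fields whose Cartesian components lie in $\mathcal H_l$. The space $\mathcal C_1$ consists of the Killing fields.*

**Lemma 5 (Concentration).** *Let $m\ge2$. Each conclusion below holds with probability at least $1-m^{-10}$.*

(a) *(Rudelson's inequality [16].) Let $\xi_1,\dots,\xi_m$ be i.i.d. in a separable Hilbert space, with $|\xi_i|^2\le R$. Put $\Sigma=\mathbb E\,\xi_1\otimes\xi_1$, $\widehat\Sigma=\frac1m\sum_i\xi_i\otimes\xi_i$ and $\lambda=R\log m/m$. Then*
$$\|\widehat\Sigma-\Sigma\|\lesssim\sqrt{\|\Sigma\|\lambda}+\lambda .$$
*Applying this to $(\Sigma+C\lambda I)^{-1/2}\xi_i$ also gives*
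$$\tfrac12\Sigma-C\lambda I\preceq\widehat\Sigma\preceq2\Sigma+C\lambda I .$$

(b) *(Relative Vapnik–Chervonenkis inequality [3, Theorem 5.1].) Among $m$ independent uniform points of $\mathbb S$, no cap of measure $p$ contains more than $2mp+Cd\log m$ points.*
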